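\documentclass[12pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\egc}{\chi_g^{\infty}}

\title{The Eternal Game Chromatic Number of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In the eternal vertex colouring game of Klostermeyer and Mendoza, two players properly recolour a graph round after round. Dvo\v{r}\'ak, Herrman and van Hintum studied this game on $G_{n,p}$ for constant $p$. We determine the eternal game chromatic number throughout the sparse range: whenever $p\to0$ and the maximum degree $\Delta$ is unbounded, with high probability $\egc(G_{n,p})=(1+o(1))\Delta/2$, for either parity of $n$. This includes constant average degree. For random $d$-regular graphs with $d$ a large constant, we show that $\egc$ exceeds $d/2$ by an amount between $cd/\log^2 d$ and $Cd/\log d$.
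\end{abstract}

\maketitle

\section{Introduction}

The \emph{vertex colouring game} goes back to Brams (see \cite{gardner}) and Bodlaender \cite{bodlaender}. Alice and Bob alternately extend a proper partial colouring of a graph $G$ by one vertex, from a common stock of $k$ colours. Alice moves first and aims to have the whole graph coloured. The least $k$ for which she can force this is the game chromatic number $\chi_g(G)$. Bohman, Frieze and Sudakov \cite{bohman} found the order of $\chi_g(G_{n,p})$ when $np$ is at least a suitable power of $\log n$, and Keusch and Steger \cite{keusch} found its asymptotic value for $p\geq n^{-o(1)}$. Frieze, Haber and Lavrov \cite{frieze} showed that the order is $d/\log d$ already for large constant $d$, both in $G_{n,d/n}$ and in the random $d$-regular graph $G_{n,d}$.

The \emph{eternal vertex colouring game} of Klostermeyer and Mendoza \cite{klostermeyer} does not stop when the graph has been coloured. Play is divided into rounds, in each of which every vertex is played once, and the players continue to alternate from one round to the next. The first round is the ordinary game. In later rounds, the player who picks a vertex must change its colour and keep the colouring proper. Bob wins as soon as a vertex with no legal colour is picked, and Alice wins if this never happens. The least number of colours with which she wins is the eternal game chromatic number $\egc(G)$. It is at most $\Delta(G)+2$.

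For constant $p$, Dvo\v{r}\'ak, Herrman and van Hintum \cite{dhh} proved that with high probability $\egc(G_{n,p})\le(1+o(1))pn/2$. They gave a matching lower bound when $n$ is odd or $1/p$ is an integer, and conjectured that there is a linear gap in the remaining cases. Their arguments rely on $p$ being constant. We determine the eternal game chromatic number at every vanishing density.

\begin{thm}\label{main}
If $n^{-1-o(1)}\le p=o(1)$, then with high probability
$$\egc(G_{n,p})=(1+o(1))\frac{\Delta(G_{n,p})}{2}.$$
\end{thm}

The lower restriction on $p$ says just that the maximum degree is unbounded. Neither the parity of $n$ nor the arithmetic of $1/p$ plays a role. The answer is $(1+o(1))pn/2$ when $np/\log n\to\infty$, but for smaller $p$ it is the maximum degree that matters. For instance, for each constant $d>0$ the usual estimate for the maximum degree \cite{bollobas} gives
$$\egc(G_{n,d/n})=(1+o(1))\frac{\log n}{2\log\log n},$$
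although by \cite{frieze} the ordinary game chromatic number is bounded for large constant $d$.

The upper bound is uniform over all densities and has an explicit error term. It therefore also sharpens the upper bound of \cite{dhh}.

\begin{thm}\label{mainupper}
For every $\eta>0$ there is a constant $C$ such that if $n^{-1-o(1)}\le p\le1-\eta$, then with high probability
$$\egc(G_{n,p})\le\frac{\Delta}{2}+\frac{C\Delta}{\log\Delta},\qquad\text{where }\Delta=\Delta(G_{n,p}).$$
\end{thm}

Alice's strategy also works on random regular graphs of constant degree. There we show that Bob can beat half the degree, and that the error term is best possible up to one logarithmic factor.

\begin{thm}\label{mainregular}
There are constants $c,C>0$ such that for every sufficiently large fixed $d$, with high probability
$$\frac d2+\frac{cd}{\log^2d}\le\egc(G_{n,d})\le\frac d2+\frac{Cd}{\log d}.$$
\end{thm}

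As in \cite{dhh}, Alice tries to play half of every neighbourhood while using few colours. In the dense case only $O(\log n)$ vertices ever need her attention, so she can deal with them one by one at negligible cost. In a graph of bounded degree, linearly many vertices may be in danger at once, and a loss of $\log n$, as in a box game or a global potential argument, is fatal. We obtain a strategy whose guarantees do not depend on $n$ by ordering the endangered vertices as they appear, reserving colours for them, and using a form of the local lemma that holds against an adaptive opponent.

Several ingredients come from earlier work. Bounding the number of endangered vertices by a union bound over all colourings is done in \cite{bohman,frieze,dhh}, and closure arguments on small sparse sets are used in \cite{frieze}. Alice's weights are those of Erd\H{o}s and Selfridge \cite{es}. Passing the failures of a global strategy to a local one follows Beck's big game--small game method \cite{beck}. Lemma \ref{steer} rests on Shearer's criterion \cite{shearer}, with the independence polynomial used as a pessimistic estimator in the manner of Harvey, Srivastava and Vondr\'ak \cite{hsv}; we claim no novelty for it. Bounds independent of the order of the graph were recently obtained for the degree game by Chen, Chen and Yang \cite{chen}. Attacking more than one vertex in order to overcome the parity of $n$ is an idea from \cite{dhh}.

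Section 2 gives Alice's strategy for any graph with three structural properties. Section 3 gives a strategy for Bob in graphs with small codegrees, and Section 4 improves it for regular graphs. In Section 5 we deduce the theorems and say what is left open. The facts about random graphs that we need are proved in Appendix A.

We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. Logarithms are natural. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$, and for a set $T$ we write $N(T)$ and $N[T]$ for their unions over $v\in T$. A vertex is \emph{unplayed} if it has not been picked in the current round. Thus the legal colours for an unplayed vertex $v$ are those absent from $N[v]$.

\section{Upper bound}

Let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let $m$ be an integer. We work with the following properties.

\begin{enumerate}[label=(\roman*)]
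\item\label{tiny} Every set $S$ of at most $n\Delta^{-5}$ vertices spans at most $\frac32|S|$ edges.
\item\label{small} Every set $S$ of at most $3n\Delta^{-0.9}$ vertices spans at most $\Delta^{0.2}|S|$ edges.
\item\label{colours} Whenever $C_1,\dots,C_m$ are vertex sets and no vertex lies in more than two of them, there are at most $n\Delta^{-0.9}$ vertices $v$ for which $N[v]$ is disjoint from fewer than $\Delta^{0.9}$ of the $C_i$.
\end{enumerate}

\begin{prop}\label{upper}
Let $\Delta$ be sufficiently large and let $\Delta/\log\Delta\le m\le\Delta/10$. If $G$ satisfies \ref{tiny}--\ref{colours}, then $\egc(G)\le\lceil\Delta/2\rceil+4m$.
\end{prop}

In each round Alice has three tasks. She must play each vertex before it runs out of colours, she must play almost as often as Bob in each neighbourhood, and she must use few colours in each neighbourhood. For the first task she keeps a list $W$ of vertices at risk, and spends a small proportion of her moves on them. For the second she follows a global weight function. The rare vertices at which this fails go on a second list $Z$, and are defended individually. For the third she chooses a fresh palette at the start of the round, with special palettes near the vertices for which it is unsuitable.

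We begin with the lemma that builds both lists. If $X$ is an ordered set of vertices, let $X_{<v}$ be the set of predecessors of $v$ when $v\in X$, and the whole of $X$ when $v\notin X$.

\begin{lemma}\label{order}
Let $a,s>0$. Let $f(v,T)\geq0$ be defined for $v\notin T$, be increasing and subadditive in $T$, and vanish for $T=\emptyset$. Suppose that
$$\sum_{v\in T}f(v,T\setminus\{v\})\le a|T|\qquad\text{whenever }|T|\le3s.$$
Suppose that at most $s$ vertices in all, called \emph{seeds}, are presented in successive batches. Then we can maintain an ordered set $X$, only ever appending to it, so that after each batch $X$ contains all seeds so far and $f(v,X_{<v})\le3a$ for every vertex $v$.
\end{lemma}

\begin{proof}
We may assume $s\geq1$. When a batch arrives, add its seeds to $X$. Then, while some $v\notin X$ has $f(v,X)>2a$, add $v$ as well. If the total number of vertices added by the second rule reached $\lfloor s\rfloor+1$, then at that moment we would have $|X|\le2\lfloor s\rfloor+1\le3s$ and
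$$\sum_{v\in X}f(v,X\setminus\{v\})>2a(\lfloor s\rfloor+1)>a|X|,$$
a contradiction. So $|X|\le2s$ throughout.

It remains to order the set $B$ of newly added vertices. By the hypothesis, some $v\in B$ has $f(v,B\setminus\{v\})\le a$. Put it last, and order the rest of $B$ in the same way. Each $v\in B$ satisfied $f(v,X)\le2a$ before the batch arrived, so subadditivity gives $f(v,X_{<v})\le3a$.
\end{proof}

Put $t=6\Delta^{0.2}$. By \ref{small}, the lemma applies to $f(v,T)=|N(v)\cap T|$ with $a=2\Delta^{0.2}$. So, given at most $n\Delta^{-0.9}$ seeds, we can maintain a list $W$ with
\begin{equation}\label{Wlist}
|N(v)\cap W_{<v}|\le t\qquad\text{for all }v.
\end{equation}

Next take $f(v,T)=|N(v)\cap N[T]|$ and $|T|\le3n\Delta^{-7}$, so that $|N[T]|\le n\Delta^{-5}$. Let $U$ be the set of vertices outside $T$ with at least two neighbours in $T$. By \ref{tiny}, $2|U|\le e(T,U)\le\frac32(|T|+|U|)$. Hence $|U|\le3|T|$ and $e(T,U)\le6|T|$, and so
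$$\sum_{v\in T}f(v,T\setminus\{v\})=2e(T)+e(T,U)\le9|T|.$$
Thus, given at most $n\Delta^{-7}$ seeds, we can maintain a list $Z$ with
\begin{equation}\label{Zlist}
|N(v)\cap N[Z_{<v}]|\le27\qquad\text{for all }v.
\end{equation}

\begin{definition}
The \emph{parents} of a vertex $v$ are the members of $N(v)\cap W_{<v}$. The \emph{star} of $z\in Z$ is $S_z=N(z)\setminus N[Z_{<z}]$.
\end{definition}

Distinct stars are disjoint, and a star does not change once its centre has joined $Z$.

The second lemma lets Alice replace a local random choice by a deterministic one.

\begin{lemma}\label{steer}
Let $H$ be a finite graph of maximum degree at most $D$, where $D\geq1$. Each vertex $i$ carries a number $p_i\geq0$, initially at most $1/(4D)$. At each step an adversary, who knows the past, presents a clique $K$ of $H$ and a random non-negative vector $p'$ with finitely many outcomes. It agrees with $p$ outside $K$ and satisfies $\EE p'_i\le p_i$ for $i\in K$. We choose one outcome, which replaces $p$. Then we can choose so that $p_i<1$ for all $i$ at all times.
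\end{lemma}

\begin{proof}
Neighbourhoods in this proof are taken in $H$. For $U\subseteq I=V(H)$, let $q_U(p)=\sum_J\prod_{j\in J}(-p_j)$, where $J$ runs over the independent subsets of $U$. For $i\in U$ we have
\begin{equation}\label{rec}
q_U=q_{U\setminus\{i\}}-p_i\,q_{U\setminus N[i]}.
\end{equation}
Call $p$ \emph{safe} if $q_U(p)>0$ for all $U$. Taking $U=\{i\}$ shows that a safe vector has $p_i<1$.

The initial vector is safe. Indeed, we show by induction on $|U|$ that $q_U\geq(1-\frac1{2D})q_{U\setminus\{i\}}>0$. Removing the neighbours of $i$ one at a time gives
$$q_{U\setminus N[i]}\le\left(1-\tfrac1{2D}\right)^{-D}q_{U\setminus\{i\}}\le2q_{U\setminus\{i\}},$$
and \eqref{rec} completes the step.

Next, if $p$ is safe, then
\begin{equation}\label{mono}
\frac{q_{U\setminus A}}{q_U}\le\frac{q_{U'\setminus A}}{q_{U'}}\qquad\text{for all }U\subseteq U'\text{ and all }A.
\end{equation}
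We use induction on $|U'|$. By telescoping, it suffices to treat $A=\{i\}$ with $i\in U'$. If $i\notin U$, the left side is $1$, and the right side is at least $1$ by \eqref{rec}. If $i\in U$, then \eqref{rec} and the induction hypothesis give
$$\frac{q_U}{q_{U\setminus\{i\}}}=1-p_i\frac{q_{U\setminus N[i]}}{q_{U\setminus\{i\}}}\geq1-p_i\frac{q_{U'\setminus N[i]}}{q_{U'\setminus\{i\}}}=\frac{q_{U'}}{q_{U'\setminus\{i\}}}.$$

Now consider a step from a safe vector $p$. An independent set meets $K$ at most once, so
$$q_U(p')=q_{U\setminus K}(p)-\sum_{i\in K\cap U}p'_i\,q_{U\setminus N[i]}(p).$$
For $i\in K$, put $\rho_i=q_{I\setminus N[i]}(p)/q_{I\setminus K}(p)$. Since $q_I(p)>0$, we have $\sum_{i\in K}p_i\rho_i<1$. Hence some outcome has $\sum_{i\in K}p'_i\rho_i<1$, and we choose it. By \eqref{mono}, $q_{U\setminus N[i]}(p)\le\rho_i\,q_{U\setminus K}(p)$, so $q_U(p')>0$ for every $U$.
\end{proof}

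We can now describe Alice's play. Set
$$k=\lceil\Delta/2\rceil+4m\le\Delta,\qquad\ell=\lceil\Delta^{0.5}\rceil,\qquad\delta=\Delta^{-0.1},\qquad\lambda=\Delta^{-0.5}.$$
Suppose that at the start of a round, for every $v$, the set $L_v$ of colours absent from $N[v]$ has size at least $m$. This is true in the first round. All of the following data are set up afresh in each round.

\textbf{Palettes.} If $P$ is a uniformly random set of $m$ colours, then $|P\cap L_v|$ is hypergeometric with mean at least $m^2/k\geq\Delta/\log^2\Delta$. By the Chernoff bound, it is less than $\Delta^{0.9}$ with probability at most $\Delta^{-8}$. Alice can therefore fix an $m$-set $P$ for which at most $n\Delta^{-8}$ vertices $v$ have $|P\cap L_v|<\Delta^{0.9}$. We call these vertices \emph{exceptional}. By a union bound she can also fix, for each vertex $z$, an $m$-set $Q_z$ with $|Q_z\cap L_u|\geq\Delta^{0.9}$ for all $u\in N(z)$.

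\begin{definition}
A colour is \emph{clean} at $v$ if it lies in $P$ and has not been present on $N[v]$ at any moment of the current round, including its start. A vertex is \emph{starved} once it has fewer than $\Delta^{0.9}$ clean colours.
\end{definition}

\textbf{Lists.} The exceptional vertices, which are the vertices starved from the outset, form the first batch of seeds for both $W$ and $Z$. After each move of either player, the newly starved vertices are presented as seeds for $W$. Each vertex $v$ also has a weight $\phi_v$, initially $1$. A vertex is presented as a seed for $Z$ when its weight reaches $\Delta^9$. The weight of a vertex is frozen once it joins $Z$.

\textbf{Reserved colours.} When an unplayed vertex $u$ is appended to $W$, Alice reserves for it a set $R_u$ of $\ell$ colours, disjoint from the sets reserved for its parents. If $u$ is not exceptional, she takes $R_u$ from the colours clean at $u$. If $u$ is exceptional, she takes it from $Q_z\cap L_u$ when $u$ lies in a star $S_z$ after the first batch, and from $L_u$ otherwise.

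A move destroys at most one clean colour at $u$, so in each case she has at least $\Delta^{0.9}-1>(t+1)\ell$ candidates. Hence $R_u$ exists, and its colours are legal for $u$ when it is chosen.

\textbf{The lottery.} When Bob plays a vertex $b$, consider the following experiment, using the parents that $b$ had when he chose it. Each unplayed parent of $b$ is \emph{drawn} with probability $\delta/t$, and with the remaining probability nobody is drawn.

Every vertex $v$ carries numbers $x_v$ and $y_v$, both initially $1/(8\Delta^2)$, which the experiment changes as follows. For an unplayed parent $u$ of $b$, we set $x_u=0$ if $u$ is drawn, and divide $x_u$ by $1-\delta/t$ otherwise. For every $v\in N(b)$, we multiply $y_v$ by $2/(1+\delta)$ if somebody is drawn, and by $1/(1+\delta)$ otherwise.

By \eqref{Wlist}, somebody is drawn with probability at most $\delta$, so none of these numbers increases in expectation. Only vertices of $N(b)$ are affected. They form a clique in the graph $H$ that joins two vertices when they have a common neighbour in $G$, and $H$ has maximum degree at most $\Delta^2$. Alice chooses the outcome by Lemma \ref{steer}, applied to $p_v=x_v+y_v$. Thus
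\begin{equation}\label{xy}
x_v<1\quad\text{and}\quad y_v<1\qquad\text{for all }v\text{ at all times.}
\end{equation}

If Alice opens the round, she picks any vertex. After Bob plays $b$, she runs the lottery and follows the first applicable rule, omitting her reply if the round has ended.

\begin{enumerate}
\item If a vertex was drawn, she picks it. We call Bob's move \emph{diverted}.
\item If $b$ lies in a star, she picks an unplayed vertex of that star if there is one, and any unplayed vertex otherwise.
\item Otherwise we call Bob's move \emph{ordinary}. She multiplies $\phi_v$ by $1+\lambda$ for all $v\in N(b)\setminus Z$, and updates $Z$. She then picks an unplayed vertex $a$ maximising $w(a)=\sum_{v\in N(a)\setminus Z}\phi_v$, and multiplies $\phi_v$ by $1-\lambda$ for all $v\in N(a)\setminus Z$.
\end{enumerate}

If the vertex $a$ that she picks is in $W$, she gives it a legal colour from $R_a$. If not, she gives it a clean colour that is not reserved for any of its parents.

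Proposition \ref{upper} follows by applying the next lemma to each round in turn.

\begin{lemma}\label{round}
Suppose that at the start of a round at least $m$ colours are absent from every closed neighbourhood. Then Alice can follow this strategy, Bob does not win during the round, and at its end at least $m$ colours are again absent from every closed neighbourhood.
\end{lemma}

\begin{proof}
We prove the first two claims together, by induction on the number of moves.

\begin{claim}\label{seeds}
There are at most $n\Delta^{-0.9}$ seeds for $W$ and at most $n\Delta^{-7}$ seeds for $Z$.
\end{claim}

\begin{proof}
Let $C_i$ be the set of vertices that have carried the $i$th colour of $P$ at some moment of the round. A vertex carries at most two colours during a round, so \ref{colours} gives the first bound.

For the second, let $\Phi=\sum_v\phi_v$. We check that
$$\Phi+\lambda\max_{u\text{ unplayed}}w(u)\le2n$$
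whenever Bob is about to move. This holds initially. Playing a vertex or enlarging $Z$ cannot by itself increase the left side. An ordinary move at $b$ increases $\Phi$ by $\lambda w(b)$, and so leaves $\Phi\le2n$. Alice's reply at $a$ then decreases $\Phi$ by $\lambda w(a)$, and afterwards every unplayed $u$ has $w(u)$ at most the value that $w(a)$ had when she chose $a$. So the inequality is restored.

In particular $\Phi\le2n$ at all times. Since weights are frozen on $Z$, at most $2n\Delta^{-9}$ vertices reach weight $\Delta^9$. Adding the exceptional vertices gives the bound.
\end{proof}

So both lists can be maintained, and \eqref{Wlist} and \eqref{Zlist} hold.

\begin{claim}\label{legal}
Every unplayed vertex always has a legal colour of the kind prescribed for Alice.
\end{claim}

\begin{proof}
A vertex outside $W$ is not starved, and its parents reserve at most $t\ell<\Delta^{0.9}$ colours. So consider an unplayed $u\in W$, and the moves made on its neighbours since it joined $W$.

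None of Alice's moves uses a colour of $R_u$. Indeed, if she plays a neighbour $a\notin W$, then $u$ is a parent of $a$ and she avoids $R_u$. If $a\in W$, then one of $a,u$ is a parent of the other, so $R_a\cap R_u=\emptyset$.

At most $t$ of Bob's moves are on parents of $u$. Each of his other moves is on a vertex having $u$ as a parent, so $u$ takes part in the lottery. If it is drawn, Alice plays it at once. If it has failed to be drawn $h$ times so far, then $(1-\delta/t)^{-h}<8\Delta^2$ by \eqref{xy}. Hence the number of colours of $R_u$ that have become illegal is at most
$$t+\frac t\delta\log(8\Delta^2)+1=O(\Delta^{0.3}\log\Delta)<\ell.\qedhere$$
\end{proof}

Thus the round is completed. It remains to count the colours on each neighbourhood.

\begin{claim}\label{balance}
Bob plays at most $\Delta/2+O(\Delta^{0.9})$ neighbours of any vertex $v$.
\end{claim}

\begin{proof}
Take $Z_{<v}$ at the end of the round. Each of Bob's moves in $N(v)$ is of at least one of the following kinds.

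$\bullet$ A diverted move. If there are $j$ of these, then $2^j(1+\delta)^{-\Delta}<8\Delta^2$ by \eqref{xy}, so $j=O(\Delta^{0.9})$.

$\bullet$ A move in $N[Z_{<v}]$. There are at most $27$ of these, by \eqref{Zlist}.

$\bullet$ An ordinary move made while $v\notin Z$. Let $\beta$ be the number of these, and let $\alpha$ be the number of Alice's replies in $N(v)$ under rule (3) while $v\notin Z$. Then $(1+\lambda)^\beta(1-\lambda)^\alpha=\phi_v\le2\Delta^9$. Since $\log(1\pm\lambda)\geq\pm\lambda-\lambda^2$ and $\alpha+\beta\le\Delta$, we get
$$\beta-\alpha\le\lambda\Delta+\lambda^{-1}\log(2\Delta^9)=O(\Delta^{0.5}\log\Delta).$$

$\bullet$ An undiverted move in $S_v$ made after $v$ joined $Z$. All but at most one of these are answered in $S_v$ under rule (2).

To see that the list is complete, take an undiverted move at $b\in N(v)\setminus N[Z_{<v}]$. If $v\notin Z$ at that time, then $b$ is in no star and the move is ordinary. Otherwise $b\in S_v$.

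So Bob plays at most $O(\Delta^{0.9})$ more vertices of $N(v)$ than Alice does.
\end{proof}

\begin{claim}\label{few}
Alice uses at most $2m+27$ colours on the neighbours of any vertex $v$.
\end{claim}

\begin{proof}
On vertices that are not exceptional she uses colours from $P$. Let $Z^0$ be the list $Z$ after the first batch; it contains every exceptional vertex. If $v\notin Z^0$, then $v$ has at most $27$ exceptional neighbours by \eqref{Zlist}. If $v\in Z^0$, then all but at most $27$ of its neighbours lie in $S_v$, and on the exceptional vertices of $S_v$ she uses colours from $Q_v$.
\end{proof}

By Claims \ref{balance} and \ref{few}, at the end of the round $N[v]$ carries at most $\Delta/2+2m+O(\Delta^{0.9})\le k-m$ colours.
\end{proof}

\section{Lower bound}

Bob will prepare two vertices in the first round, in such a way that one move cannot rescue both.

\begin{lemma}\label{finish}
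Suppose that at the end of the first round there are vertices $u_1,u_2$ and disjoint sets $A_i\subseteq N[u_i]$, with $u_i\in A_i$, such that every colour appears on both $A_1$ and $A_2$. Then Bob wins.
\end{lemma}

\begin{proof}
At most one move is made in the second round before Bob's turn, so one of the sets $A_i$ is still untouched. He picks $u_i$, which has no legal colour.
\end{proof}

\begin{prop}\label{lower}
Let $u_1,u_2$ be non-adjacent vertices of degree at least $D$ in a graph $G$, and let $\kappa\geq1$. Suppose that for $i=1,2$, every vertex other than $u_i$ has at most $\kappa$ neighbours in $N(u_i)$. Then $\egc(G)>D/2-4\sqrt{\kappa D}$.
\end{prop}

\begin{proof}
Let $1\le k\le D/2-4\sqrt{\kappa D}$; in particular $\kappa\le D$. Put $K=\lceil\sqrt{D/\kappa}\,\rceil$ and $F_i=N(u_i)\setminus N(u_{3-i})$, so that $|F_i|\geq D-\kappa$. The sets $A_i=F_i\cup\{u_i\}$ are disjoint.

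Call a pair $(i,c)$ an \emph{open task} while colour $c$ does not appear on $A_i$. As long as there are open tasks, Bob closes one at each move, by giving colour $c$ to a vertex of $F_i$. He selects the task by the first applicable rule.
\begin{enumerate}
\item If Alice has just used colour $c$ for the $(K+i)$th time, where $i\in\{1,2\}$, and $(i,c)$ is open, he closes it.
\item If Alice has just played in $F_i$ and some task $(i,c)$ is open, he closes such a task.
\item He closes any open task.
\end{enumerate}

We check that he can always do so. Consider the position after a move of Alice, with $(i,c)$ open. Bob has made fewer than $2k$ moves, so Alice has made at most $2k$. Hence rule (1) has been used for the index $3-i$ at most $2k/K\le D/K$ times.

Bob has coloured at most $k-1$ vertices of $F_i$. Each earlier move of Alice in $F_i$ was followed either by one of these moves or by a use of rule (1) for $3-i$. So at most $2k+D/K$ vertices of $F_i$ are coloured.

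By rule (1), Alice has used $c$ at most $K+2$ times. Bob has used it at most once, and $u_i$ does not have colour $c$. So at most $(K+3)\kappa$ vertices of $F_i$ have a neighbour of colour $c$. Since
$$2k+D/K+(K+4)\kappa\le2k+7\sqrt{\kappa D}<D,$$
some uncoloured vertex of $F_i$ can receive $c$.

Thus, unless he wins sooner, Bob closes every task in the first round, and Lemma \ref{finish} applies.
\end{proof}

\section{A stronger lower bound for regular graphs}

Let $G$ be a $d$-regular graph on $n$ vertices. We use four further properties.

\begin{enumerate}[label=(\roman*),start=4]
\item\label{typical} For every partial colouring with classes $C_1,\dots,C_k$, where $k\le d$, all but at most $nd^{-0.9}$ vertices $v$ have at most $\sum_ce^{-d|C_c|/n}+d^{0.98}$ colours absent from $N[v]$.
\item\label{indep} For each integer $r\geq\log d$, every set that induces a subgraph of maximum degree at most $r$ has size at most $200rn/d$.
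\item\label{mixing} For every vertex set $S$, we have $\sum_v\big(|N(v)\cap S|-d|S|/n\big)^2\le9d|S|$.
\item\label{cycles} At most $n/10$ vertices lie on a cycle of length at most $4$.
\end{enumerate}

\begin{prop}\label{better}
There is a constant $c_0>0$ such that if $d$ is sufficiently large, $n$ is sufficiently large in terms of $d$, and $G$ satisfies \ref{typical}--\ref{cycles}, then $\egc(G)>d/2+c_0d/\log^2d$.
\end{prop}

Bob gains by postponing his choice of targets. For a while he spreads the colours evenly over the graph, which repeats few colours in a typical neighbourhood. Meanwhile Alice has to move. Her colour classes are independent sets, so she cannot avoid adding new colours to typical neighbourhoods. Bob then chooses two such neighbourhoods and completes them by a pairing strategy.

\begin{proof}
Let $\gamma>0$ be a small absolute constant, and set
$$M=\lceil\gamma n/\log d\rceil,\qquad\delta=M/n,\qquad\theta=1/(600\log d).$$
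Constants implied by $O(\cdot)$ do not depend on $\gamma$. We show that Bob wins for every $k\le d/2+\theta\delta d/4$, which gives the result with $c_0=\gamma/2400$. For $k<d/3$ this follows from \ref{cycles} and Proposition \ref{lower} with $\kappa=1$, so assume $k\geq d/3$.

In each of his first $M$ moves, Bob uses a colour whose class is currently smallest. This class has at most $2M/k\le6\delta n/d$ vertices. So at most $8\delta n$ vertices are coloured or adjacent to it, and he has a legal move.

Consider the position after $2M$ moves, with classes $C_c$, and put $x_c=d|C_c|/n$ and $x_0=7\delta$. Bob has placed at most $2M/k+1\le x_0n/d$ vertices in any one class. Together with \ref{indep}, this gives
\begin{equation}\label{sizes}
\sum_cx_c=2\delta d,\qquad\sum_c\min(x_c,x_0)\geq\delta d,\qquad x_c\le300\log d.
\end{equation}

For an uncoloured vertex $v$, let $M_v$ be the set of colours absent from $N[v]$. Let $a(v,c)$ be the number of uncoloured neighbours of $v$ for which $c$ is legal. Call $v$ \emph{good} if it is uncoloured and
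\begin{enumerate}[label=(\alph*)]
\item it has at least $2|M_v|$ uncoloured neighbours;
\item no vertex of $N[v]$ has more than $d/10$ coloured neighbours;
\item for each integer $1\le j\le d/10$, fewer than $j$ colours $c\in M_v$ have $a(v,c)<2j$.
\end{enumerate}

\begin{claim}\label{manygood}
At least $n/2$ vertices are good.
\end{claim}

\begin{proof}
Only $2\delta n$ vertices are coloured. We bound the number of uncoloured vertices that fail each condition.

For $0\le x\le300\log d$ we have
$$1-e^{-x}\geq(1-x_0)\min(x,x_0)+\theta\big(x-\min(x,x_0)\big).$$
This is clear for $x\le x_0$. It holds at $x=300\log d$, where the right side is at most $x_0+1/2$, and it holds in between by concavity. For small $\gamma$ we have $x_0\le\theta/2$, so \eqref{sizes} gives
$$\sum_c(1-e^{-x_c})\geq(1-x_0-\theta)\delta d+2\theta\delta d\geq\delta d+\theta\delta d/2.$$
By \ref{typical}, all but $nd^{-0.9}$ uncoloured vertices therefore satisfy
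$$2|M_v|\le d-2\delta d-\theta\delta d/2+2d^{0.98}\le d-2\delta d-d^{0.98}.$$
By \ref{mixing}, all but $O(nd^{-0.9})$ vertices have at most $2\delta d+d^{0.98}$ coloured neighbours. So (a) fails for $O(nd^{-0.9})$ vertices.

By \ref{mixing} again, $O(\delta n/d)$ vertices have more than $d/10$ coloured neighbours. So (b) fails for $O(\delta n)$ vertices.

For (c), first consider a colour with $x_c\le1/2$. Then $|N(C_c)|\le x_cn\le n/2$. If $v$ satisfies (b) and $a(v,c)<d/5$, then $v$ has more than $0.7d$ neighbours in $N(C_c)$. By \ref{mixing} there are $O(x_cn/d)$ such vertices. We discard all of them, for all such colours, which removes $O(\delta n)$ vertices.

There are at most $4\delta d$ other colours; call them \emph{heavy}. For a colour $c$ and an integer $r\geq\log d$, the uncoloured vertices $v$ with $c\in M_v$ and $a(v,c)\le r$ induce a subgraph of maximum degree at most $r$. Let $h_r(v)$ be the number of heavy colours $c\in M_v$ with $a(v,c)\le r$. By \ref{indep},
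$$\sum_{v\text{ uncoloured}}h_r(v)\le800\delta rn.$$
Put $r_0=\lceil\log d\rceil$, and discard the $O(\gamma n)$ vertices with $h_{r_0}(v)\geq1$. For each $r=2^ir_0\le d$ with $i\geq1$, discard the at most $3200\delta n$ vertices with $h_r(v)\geq r/4$. This removes $O(\gamma n)$ more.

Let $v$ be a remaining uncoloured vertex satisfying (b), and let $j\le d/10$. Any $c\in M_v$ with $a(v,c)<2j$ is heavy. If $2j\le r_0$, there is no such colour. Otherwise one of our values of $r$ satisfies $2j\le r<4j$, and there are at most $h_r(v)<r/4<j$ such colours. So (c) holds.

In total $O(\gamma n+nd^{-0.9})$ vertices are not good.
\end{proof}

\begin{claim}\label{pairs}
If $v$ is good, then we can assign to each $c\in M_v$ a pair of uncoloured neighbours of $v$ for which $c$ is legal, so that the pairs are disjoint.
\end{claim}

\begin{proof}
By Hall's theorem, it suffices to show that for every non-empty $J\subseteq M_v$, at least $2|J|$ uncoloured neighbours have a legal colour in $J$. For $|J|\le d/10$ this follows from (c). For larger $J$, every uncoloured neighbour has a legal colour in $J$ by (b), and (a) applies.
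\end{proof}

By Claim \ref{manygood} and \ref{cycles}, there are good vertices $u_1,u_2$, at distance at least $5$, that lie on no cycle of length at most $4$. Fix pairs for both of them as in Claim \ref{pairs}. Call $(i,c)$ open while $c$ is absent from $N[u_i]$. Bob ensures that after each of his moves, for every open $(i,c)$, both vertices of its pair are uncoloured and can receive $c$.

If Alice gives colour $c$ to $u_i$, this closes $(i,c)$ and harms no other pair. Any other vertex is equal or adjacent to at most one vertex of $N(u_1)\cup N(u_2)$. So her move spoils at most one vertex of one pair. If this pair belongs to an open $(i,c)$, Bob gives colour $c$ to its other vertex. Otherwise he closes any open $(i,c)$, using its pair. His own move harms no other pair, because $N(u_1)\cup N(u_2)$ is independent.

Hence every colour appears on both $N[u_1]$ and $N[u_2]$ by the end of the first round, and Lemma \ref{finish} applies.
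\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainupper}]
Let $D$ be as in Lemma \ref{degrees}. Whp $\Delta(G_{n,p})\geq2D/3\geq np/2$. Sum the failure probabilities in Lemmas \ref{sparse} and \ref{entropy} over all integers $\Delta$ with $2D/3\le\Delta\le n$. As $D\to\infty$, it follows that whp \ref{tiny}--\ref{colours} hold with $\Delta=\Delta(G_{n,p})$ and $m=\lceil800\Delta/(\eta\log\Delta)\rceil$. Now apply Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is contained in Theorem \ref{mainupper}. By Lemma \ref{degrees}, whp there are two non-adjacent vertices of degree $(1-o(1))\Delta(G_{n,p})$, and any two vertices have $o(\Delta(G_{n,p}))$ common neighbours. Proposition \ref{lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainregular}]
Combine Lemma \ref{regular} with Propositions \ref{upper} and \ref{better}.
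\end{proof}

We have not decided the conjecture of \cite{dhh}, which concerns fixed $p$ and even $n$. In that setting Proposition \ref{lower} loses a relative error of order $\sqrt p$, which vanishes only as $p\to0$. The two bounds in Theorem \ref{mainregular} also leave the following open.

\begin{question}
What is the order of magnitude of $\egc(G_{n,d})-d/2$ for large fixed $d$?
\end{question}

\appendix
\section{Structural results for random graphs}

We start with the degrees.

\begin{lemma}\label{degrees}
Let $n^{-1-o(1)}\le p\le1-\eta$. There is $D=D(n)\to\infty$ with $D\geq np-2$ such that whp the two largest degrees of $G_{n,p}$ are $(1+o(1))D$. If also $p\to0$, then whp two non-adjacent vertices have degree $(1+o(1))D$, and every two vertices have $o(D)$ common neighbours.
\end{lemma}

\begin{proof}
Let $B\sim\mathrm{Bin}(n-1,p)$ and $\mu(j)=n\PP(B\geq j)$, and let $D$ be the largest integer with $\mu(D)\geq1$. The median of $B$ is at least $\lfloor(n-1)p\rfloor\geq np-2$. So $D\geq np-2$, and $\mu(j)\geq n/2$ for $j\le np-2$. For fixed $j$ and $np\le1$ we have $\mu(j)\geq n\binom{n-1}{j}p^j(1-p)^n=n^{1-o(1)}$. By monotonicity in $p$, it follows that $D\to\infty$.

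For $i\geq np$ we have $\PP(B=i+1)\le\frac{np}{i+1}\PP(B=i)$, and hence $\mu(i+1)\le\frac{np}{i+1}\mu(i)$. Fix a small $\epsilon>0$. It follows that $\mu(\lceil(1+\epsilon)j\rceil)=o(\mu(j))$ whenever $j\geq np$ and $j\to\infty$. Taking $j=D+2$ shows that whp all degrees are at most $(1+2\epsilon)D$.

Now take $j=\lfloor(1-\epsilon)D\rfloor$. If $j\geq np$, then $\mu(j)/\mu(D)\to\infty$, and otherwise $\mu(j-2)\geq n/2$. In either case $\mu(j-2)\to\infty$.

Let $A$ be a set of $\lfloor\epsilon n\rfloor$ vertices. Given the degree of $v\in A$, Markov's inequality shows that with probability at least $1/2$, at most a proportion $2\epsilon$ of its neighbours lie in $A$. So $v$ has at least $(1-2\epsilon)(j-2)$ neighbours outside $A$ with probability at least $\mu(j-2)/(2n)$. These events are independent for different $v\in A$, so whp at least two of them occur. They do not depend on the edges inside $A$, so the first two such vertices are adjacent with probability $p$. Since $\epsilon$ is arbitrary, the statements about degrees follow.

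The probability that some two vertices have $\kappa$ common neighbours is at most $n^2\binom n\kappa p^{2\kappa}$. This is $o(1)$ for $\kappa=7$ when $p\le n^{-2/3}$, and for $\kappa=\lceil6np^2+3\log_2n\rceil$ otherwise. If $p\to0$, then $\kappa=o(D)$ in both cases.
\end{proof}

\begin{lemma}\label{sparse}
If $\Delta$ is sufficiently large and $np\le2\Delta$, then $G_{n,p}$ satisfies \ref{tiny} and \ref{small} with probability $1-O(\Delta^{-5})$.
\end{lemma}

\begin{proof}
Write $x=s/n$. If $e\Delta x\le\theta$, then the expected number of $s$-sets that span more than $\theta s$ edges is at most
\begin{equation}\label{first}
\binom ns\left(\frac{esp}{2\theta}\right)^{\theta s}\le\left[\frac{e^2\Delta}{\theta}\left(\frac{e\Delta x}{\theta}\right)^{\theta-1}\right]^s.
\end{equation}
The bracket is $O(1/\Delta)$ both for $\theta=3/2$, $x\le\Delta^{-5}$ and for $\theta=\Delta^{0.2}$, $x\le3\Delta^{-0.9}$. A set of size at most $4$ cannot violate either property, so we sum over $s\geq5$.
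\end{proof}

For the next lemma we use a consequence of Freedman's inequality \cite{freedman}. Let $Y$ be a function of $N$ independent Bernoulli variables of mean $p$, and suppose that changing one variable changes $Y$ by at most $b$. The Doob martingale of $Y$ has increments at most $b$ and total conditional variance at most $b^2Np$. Hence
\begin{equation}\label{freed}
\PP(|Y-\EE Y|\geq z)\le2\exp\left(-\frac{z^2}{2b^2Np+2bz/3}\right).
\end{equation}

\begin{lemma}\label{entropy}
Let $\Delta$ be sufficiently large and let $np\le2\Delta$. With probability at least $1-\exp(-n\Delta^{0.05})$, the following holds in $G_{n,p}$. For every $m\le\Delta$ and all sets $C_1,\dots,C_m$ with no vertex in more than two of them, all but at most $n\Delta^{-0.9}$ vertices $v$ satisfy
\begin{equation}\label{typ}
\Big|\,\#\{i:N[v]\cap C_i=\emptyset\}-\sum_i(1-p)^{|C_i|}\Big|\le\Delta^{0.98}.
\end{equation}
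If $p\le1-\eta$ and $\Delta$ is large in terms of $\eta$, this implies \ref{colours} for $m=\lceil800\Delta/(\eta\log\Delta)\rceil$.
\end{lemma}

\begin{proof}
Fix the sets. Let $Y_v$ be the count in \eqref{typ} and let $\mu$ be the sum, so that $|\EE Y_v-\mu|\le2$. If the conclusion fails, then there is a set $S$ of $s=\lceil n\Delta^{-0.9}/2\rceil$ vertices that all violate \eqref{typ} in the same direction. For this $S$, the variable $Y=\sum_{v\in S}Y_v$ differs from its mean by at least $s\Delta^{0.98}/2$.

For fixed $S$, the variable $Y$ depends on at most $sn$ potential edges, and each of them changes it by at most $4$. By \eqref{freed}, such a deviation has probability at most
$$2\exp(-s\Delta^{0.96}/264)\le2\exp(-n\Delta^{0.06}/528).$$
There are at most $\Delta(\Delta+1)^{2n}2^n$ choices of $m$, the sets $C_i$ and $S$. A union bound gives the first statement.

For the second, at least half of the sets $C_i$ have size at most $4n/m$. Since $1-p\geq e^{-p/\eta}$,
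$$\mu\geq\frac m2\exp\left(-\frac{8\Delta}{\eta m}\right)\geq\frac m2\Delta^{-0.01}\geq2\Delta^{0.98}.$$
So every vertex satisfying \eqref{typ} has $Y_v\geq\Delta^{0.98}$.
\end{proof}

\begin{lemma}\label{regular}
For sufficiently large fixed $d$, whp $G_{n,d}$ satisfies \ref{tiny}--\ref{cycles}, with $\Delta=d$ and $m=\lceil1600d/\log d\rceil$.
\end{lemma}

\begin{proof}
For fixed $d$, the probability that $G_{n,d/n}$ is $d$-regular is $\Omega((10d)^{-n/2})$ \cite[Section 3]{frieze}, and conditioned on this event it is distributed as $G_{n,d}$. So the conclusion of Lemma \ref{entropy} holds whp in $G_{n,d}$, with $p=d/n$. This gives \ref{colours} and \ref{typical}.

By Friedman's theorem \cite{friedman}, whp all adjacency eigenvalues other than the largest have absolute value at most $2\sqrt{d-1}+1\le3\sqrt d$. Applying the adjacency matrix to the indicator vector of $S$ minus its mean gives \ref{mixing}.

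For the other properties we use the configuration model \cite{bollobas}. For fixed $d$ it yields a simple graph with probability bounded away from $0$, so it is enough to prove them whp in that model. There, any $j\le dn/4$ specified edges are all present with probability at most $(2d/n)^j$. In particular, the expected number of cycles of length at most $4$ is bounded, which gives \ref{cycles}. The bound \eqref{first} also remains valid. Its bracket is at most $1/2$, and tends to $0$ as $n\to\infty$ for each fixed $s$. So the sum over $s$ tends to $0$, which gives \ref{tiny} and \ref{small}.

Finally, let $r\geq\log d$ be an integer with $s=\lceil200rn/d\rceil\le n$, and fix a set $T$ of $s$ vertices. Expose $\lfloor sd/4\rfloor$ pairs of the configuration, each time starting from an unmatched point of $T$. At each step the partner also belongs to $T$ with conditional probability at least $s/(2n)$. So $e(T)$ stochastically dominates a binomial variable with mean at least $24rs$, and the Chernoff bound gives $\PP(e(T)\le rs/2)\le e^{-3rs}$. There are at most $d^s\le e^{rs}$ choices of $T$. Summing over the at most $d$ relevant values of $r$ gives \ref{indep}.
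\end{proof}

\end{document}
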